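\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\CBG}{\textsc{Max $\cC$-Block Graph}}
\newcommand{\MWIS}{\textsc{Max Weight Independent Set}}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}}
\newcommand{\ECT}{\textsc{Even Cycle Transversal}}

\title{Large Block Graphs in $sP_3$-Free and $(sP_1+P_5)$-Free Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paesani, Paulusma and Rz\k{a}\.{z}ewski showed that a maximum-weight induced subgraph with all blocks in a fixed finite class can be found in polynomial time in $sP_3$-free graphs and in $(sP_1+P_5)$-free graphs. This covers \FVS{} and \ECT{} on both classes. We give short proofs of the two theorems, based on one common subroutine. For $sP_3$-free graphs, a maximal family of disjoint induced $P_3$s replaces the analysis of the block-cut forest. For $(sP_1+P_5)$-free graphs, one lemma on closed neighbourhoods also makes the $\mathsf{CMSO}_2$ meta-theorem of Abrishami et al.\ unnecessary. The only algorithms we import are those for \MWIS{} that the original proofs use as well.
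\end{abstract}

\section{Introduction}\label{s-intro}

The problems \FVS{} and \ECT{} ask for a smallest set of vertices that meets every cycle, respectively every even cycle, of a graph. We consider them on \emph{$H$-free} graphs, which are the graphs with no induced subgraph isomorphic to~$H$. We write $P_r$ for the $r$-vertex path, $G_1+G_2$ for a disjoint union, and $sG$ for the disjoint union of $s$ copies of~$G$. A \emph{linear forest} is a disjoint union of paths.

Both problems are best described by what remains after the deletion. Call a connected graph on two or more vertices \emph{biconnected} if it has no cutvertex. The \emph{blocks} of a graph are its maximal biconnected subgraphs; thus a bridge forms a block, but an isolated vertex does not. For a class $\cC$ of biconnected graphs, a \emph{$\cC$-block graph} is a graph all of whose blocks are in $\cC$, up to isomorphism. The following problem was studied in~\cite{PPR}.

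\begin{center}
\fbox{\parbox{0.94\textwidth}{\CBG\\[2pt]
\begin{tabular}{rl}
\emph{Instance:} & a graph $G=(V,E)$ and positive rational weights $\wei(v)$, $v\in V$.\\
\emph{Objective:} & maximize $\wei(X)$ over all $X\subseteq V$ that induce a $\cC$-block graph.
\end{tabular}}}
\end{center}

\subsection{Known Results}\label{s-known}

Unless $H$ is a linear forest, both transversal problems are \textsf{NP}-complete on $H$-free graphs (see~\cite{PPR}). If $H$ is a linear forest, they admit quasipolynomial-time algorithms~\cite{GLPPR}. Polynomial-time algorithms for \FVS{} were found for $H=sP_2$~\cite{CHJMP}, $H=sP_1+P_3$~\cite{DFJPPR} and $H=P_5$~\cite{ACPRS}. Paesani, Paulusma and Rz\k{a}\.{z}ewski generalized all three by the following two theorems, which are the subject of this paper.

\begin{theorem}[\cite{PPR}]\label{t-p3}
Fix $s\geq 1$ and a finite class $\cC$ of biconnected graphs. Then \CBG{} has a polynomial-time algorithm on $sP_3$-free graphs.
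\end{theorem}

\begin{theorem}[\cite{PPR}]\label{t-p5}
Fix $s\geq 1$ and a finite class $\cC$ of biconnected graphs. Then \CBG{} has a polynomial-time algorithm on $(sP_1+P_5)$-free graphs.
\end{theorem}

Their proof of Theorem~\ref{t-p3} identifies two types of terminals in the block-cut forest of a solution, sorts the blocks into five classes, and guesses a skeleton of the solution in three stages. Their proof of Theorem~\ref{t-p5} analyses the block-cut forest a second time and distinguishes cases by the number of big components. In one case it invokes the theorem of Abrishami et al.~\cite{ACPRS} on $\mathsf{CMSO}_2$-definable induced subgraphs of bounded treewidth in $P_5$-free graphs.

We know of no other proof of either theorem. Later work covers $P_6$-free graphs~\cite{CMPPR}, which contain neither class in general. It also covers the different problem of finding a heaviest list-colourable induced subgraph, on $P_5$-free graphs~\cite{ALLRSS,LRSSZ}, $(sP_1+P_5)$-free graphs~\cite{HSSW} and $sP_3$-free graphs~\cite{GLMN}.

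\subsection{New Proofs}\label{s-new}

Call a set $T$ of vertices of a graph $F$ an \emph{anchor} of $F$ if $F-T$ is $P_3$-free or $T$ dominates $F$. Our subroutine (Lemma~\ref{l-alg}) finds a solution at least as heavy as every solution with a small anchor. In an $sP_3$-free graph every solution has a small anchor, and Theorem~\ref{t-p3} follows. For Theorem~\ref{t-p5} we split the components of a solution into groups of between $s+1$ and $2s+1$. A few vertices of each group already have the same closed neighbourhood as the whole group (Lemma~\ref{l-nbh}). This lets us run the subroutine for each group separately.

Several ideas come from earlier work. Guessing a bounded part of the solution and completing it by an independent set in a blob graph is the strategy of~\cite{PPR}, where colourings are also used to find non-adjacent $P_3$s. Blob graphs were introduced in~\cite{GLPPR}. Replacing a component of a solution by an equally good one inside its closed neighbourhood is due to Agrawal et al.~\cite{ALLRSS}. Henderson et al.~\cite{HSSW} adapted this to $(sP_1+P_5)$-free graphs with the help of guessed vertices from other components, and the case distinction in our Lemma~\ref{l-few} appears in their paper. Lemma~\ref{l-nbh} is proved by a private-neighbour argument of the kind known from work on connected domination~\cite{BT,CS}. Our contribution is the treatment of both classes through anchors, and the grouping of components by means of Lemma~\ref{l-nbh}.

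\subsection{Implications}

The choice $\cC=\{P_2\}$ gives \FVS. A graph has no even cycle exactly when each of its blocks is an edge or an odd cycle. Blocks are induced subgraphs, and excluding a linear forest bounds the length of induced cycles, so a finite class $\cC$ captures \ECT{} too. We thus recover the following.

\begin{corollary}[\cite{PPR}]
For fixed $s\geq 1$, both \FVS{} and \ECT{} have polynomial-time algorithms on $sP_3$-free graphs and on $(sP_1+P_5)$-free graphs.
\end{corollary}

In particular, we obtain the result of~\cite{ACPRS} for \FVS{} on $P_5$-free graphs by an elementary reduction to \MWIS{} on the same class.

\section{Packings and Blob Graphs}\label{s-blob}

Let $G=(V,E)$ be an $n$-vertex graph. For $X\subseteq V$, the set $N[X]$ consists of $X$ and all neighbours of its vertices, and $N(X)=N[X]\setminus X$. The set $X$ \emph{dominates} $G$ if $N[X]=V$. It is \emph{connected} if it is non-empty and $G[X]$ is connected. We identify components with their vertex sets. Two sets $X,Y$ \emph{touch} if $X\cap N[Y]\neq\emptyset$; this relation is symmetric.

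Let $\cX$ be a family of connected sets. A \emph{packing} is a subfamily of $\cX$ in which no two members touch, and its weight is the weight of its union. The \emph{blob graph} of $\cX$ has vertex set $\cX$, with two members adjacent when they touch. So packings are the independent sets of the blob graph.

We import the following two results, both also used in~\cite{PPR}. They cannot be avoided, since \CBG{} with $\cC=\emptyset$ is \MWIS.

\begin{theorem}\label{t-mwis}
A maximum-weight independent set of an $n$-vertex graph can be found
\begin{enumerate}
\item[(a)] in time $n^{O(s)}$ if the graph is $sP_3$-free \textup{(\cite{BM}; for an elementary proof see \cite[Lemma~8]{GLMN})};
\item[(b)] in polynomial time if the graph is $P_5$-free \textup{(\cite{LVV})}.
\end{enumerate}
\end{theorem}

The next lemma is known~\cite{GLPPR,PPR}; we include a direct proof.

\begin{lemma}\label{l-pack}
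Fix $s\geq 1$ and $H\in\{sP_3,\,sP_1+P_5\}$. Given a weighted $H$-free graph $G$ and a family $\cX$ of connected sets, a maximum-weight packing can be found in time polynomial in $n+|\cX|$.
\end{lemma}

\begin{proof}
Let $Q_1,\dots,Q_t$ be an induced path of the blob graph with $t\in\{3,5\}$. The set $U=Q_1\cup\dots\cup Q_t$ is connected, and $Q_1\cap Q_t=\emptyset$. Take a shortest path from $Q_1$ to $Q_t$ in $G[U]$. Label each of its vertices by the index of some $Q_i$ containing it, giving its ends the labels $1$ and $t$. Consecutive labels differ by at most one, so $G[U]$ contains an induced $P_t$. The same is trivially true for $t=1$. In an induced copy of $H$ in the blob graph, the sets $U$ of different components do not touch, so we would obtain an induced $H$ in $G$. Hence the blob graph is $H$-free.

Give each $Q\in\cX$ the weight $\wei(Q)$. If $H=sP_3$, apply Theorem~\ref{t-mwis}(a). If $H=sP_1+P_5$, try all independent sets of the blob graph of size at most $s$. Deleting the closed neighbourhood of one of size exactly $s$ leaves a $P_5$-free graph, so we can extend it optimally by Theorem~\ref{t-mwis}(b).
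\end{proof}

\section{The Proof of Theorem~\ref{t-p3}}\label{s-p3}

For the rest of the paper, fix a finite class $\cC$ of biconnected graphs and an integer $d\geq 2$ such that no graph in $\cC$ has more than $d$ vertices. A \emph{solution} is a set $X\subseteq V$ such that $G[X]$ is a $\cC$-block graph. We use two standard facts.

\begin{enumerate}
\item[(F1)] \emph{Every minor of a $\cC$-block graph is $d$-colourable.} Indeed, its blocks have at most $d$ vertices, so a $\cC$-block graph and all its minors have treewidth less than $d$.
\item[(F2)] \emph{Let $S\subseteq V(F)$, and suppose that every component $Q$ of $F-S$ has at most one neighbour in $S$. Then $F$ is a $\cC$-block graph if and only if $F[S]$ and all the graphs $F[N_F[Q]]$ are.} Indeed, $F$ is obtained by attaching the graphs $F[N_F[Q]]$ to $F[S]$, each in at most one vertex, so the blocks of $F$ are exactly the blocks of these parts.
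\end{enumerate}

\subsection{Structural Lemmas}

\begin{lemma}\label{l-hit}
Every $sP_3$-free $\cC$-block graph $F$ has an anchor of size at most $3d(s-1)$.
\end{lemma}

\begin{proof}
Take a maximal family of vertex-disjoint induced $P_3$s in $F$, and let $T$ be the set of their vertices. Then $F-T$ is $P_3$-free. In $F[T]$, contract each of the paths to a vertex, and colour the resulting minor with $d$ colours by (F1). There are no edges between paths of the same colour, so each colour is used at most $s-1$ times. Hence $|T|\leq 3d(s-1)$.
\end{proof}

Next we enlarge an anchor until only small pendant pieces remain outside it.

\begin{lemma}\label{l-core}
Let $H$ be a linear forest on $h$ vertices, and let $F$ be an $H$-free $\cC$-block graph with an anchor $T$. Then there is a set $S\subseteq V(F)$ with $|S|\leq 2dh|T|$ such that every component of $F-S$ has at most $d$ vertices and at most one neighbour in $S$.
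\end{lemma}

\begin{proof}
In each component of $F$ that meets $T$, join one vertex of $T$ to all the others by shortest paths. As $P_{2h}$ contains an induced $H$, each of these paths has fewer than $2h$ vertices. Let $\cB$ be the set of blocks that contain an edge of one of the paths, and let $S$ consist of $T$ and all vertices of these blocks. Then $|S|\leq |T|+(2h-2)d|T|\leq 2dh|T|$. Moreover, two vertices of $S$ in the same component of $F$ are joined by a path whose edges all lie in blocks of~$\cB$.

Let $Q$ be a component of $F-S$. Suppose that $Q$ has two neighbours in $S$. A path between them as above and a path between them through $Q$ together form a cycle. This cycle has an edge in a block of $\cB$, so it lies entirely in that block. Then $Q$ meets $S$, a contradiction.

If $F-T$ is $P_3$-free, then $Q$ is a clique, so $|Q|\leq d$. Otherwise $T$ dominates $F$. Then the unique neighbour $x$ of $Q$ in $S$ is adjacent to all of $Q$. So $F[Q\cup\{x\}]$ is biconnected, and again $|Q|\leq d$.
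\end{proof}

\subsection{The Algorithm}

We state the algorithm for both graph classes, as we use it again in Section~\ref{s-p5}.

\begin{lemma}\label{l-alg}
Fix $s,k\geq 1$ and $H\in\{sP_3,\,sP_1+P_5\}$. Given a weighted $H$-free graph $G$, we can find in polynomial time a solution that is at least as heavy as every solution $X$ for which $G[X]$ has an anchor of size at most $k$.
\end{lemma}

\begin{proof}
Let $h=|V(H)|$. For each solution $S$ with $|S|\leq 2dhk$, including $S=\emptyset$, list the family $\cX_S$ of connected sets $Q\subseteq V\setminus S$ such that
\[
|Q|\leq d,\qquad |N(Q)\cap S|\leq 1,\qquad Q\cup (N(Q)\cap S)\text{ is a solution}.
\]
Find a maximum-weight packing in $\cX_S$ by Lemma~\ref{l-pack}, and record the union of $S$ and its members. Return the heaviest recorded set. There are $n^{O(dhk)}$ sets $S$, and $|\cX_S|=O(n^d)$, so this takes polynomial time.

Every recorded set is a solution by (F2). Now let $X$ be a solution such that $G[X]$ has an anchor of size at most $k$, and let $S$ be the set that Lemma~\ref{l-core} gives for $G[X]$. By (F2), $S$ is a solution, and the components of $G[X]-S$ form a packing in $\cX_S$. So the set recorded for $S$ has weight at least $\wei(X)$.
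\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-p3}]
Apply Lemma~\ref{l-alg} with $k=3ds$. By Lemma~\ref{l-hit}, the output is optimal.
\end{proof}

The running time is $n^{O(d^2s^2)}$, the same as in~\cite{PPR}.

\section{The Proof of Theorem~\ref{t-p5}}\label{s-p5}

In a $(sP_1+P_5)$-free graph a solution need not have a small anchor; consider a disjoint union of many stars. We therefore apply Lemma~\ref{l-alg} to a few components at a time.

\subsection{Structural Lemmas}

\begin{lemma}\label{l-nbh}
Let $s\geq 0$, let $G$ be $(sP_1+P_5)$-free, and let $A$ be a solution with $m\geq s+1$ components. Then there is a set $K\subseteq A$ with $|K|\leq 7dm$ and $N[K]=N[A]$.
\end{lemma}

\begin{proof}
Choose an inclusion-wise minimal $K\subseteq A$ such that $N[K]=N[A]$ and $K$ meets each component of $G[A]$ in a connected set. (The set $A$ has these properties.) Let $L$ be one of these $m$ connected sets; we show that $|L|\leq 7d$. Let $Z$ consist of one vertex from each of $s$ of the other sets. Then $G-N[Z]$ is $P_5$-free and contains $L$.

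A breadth-first search tree of $G[L]$ thus has depth at most $3$. If it has at most $2d$ leaves, then $|L|\leq 1+6d\leq 7d$. Suppose it has more. By (F1), it has three pairwise non-adjacent leaves $u,v,w$. For each $x\in\{u,v,w\}$ the set $L\setminus\{x\}$ is connected, so by minimality there is a vertex $p_x\in N[K]\setminus N[K\setminus\{x\}]$. Since $x$ has a neighbour in $L$, we have $p_x\neq x$. Hence $p_x\notin K$, and $x$ is the only neighbour of $p_x$ in $K$. In particular, $p_u,p_v,p_w$ are distinct and lie outside $N[Z]$.

After renaming the three leaves, either $p_u$ and $p_v$ are non-adjacent, or $p_u,p_v,p_w$ form a triangle. Let $P$ be a shortest path from $u$ to $v$ in $G[L\setminus\{w\}]$; it has at least three vertices. Then $p_uPp_v$ in the first case, and $p_wp_uP$ in the second, is an induced path on at least five vertices in $G-N[Z]$. This is a contradiction.
\end{proof}

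For solutions with fewer components, an anchor is all that we need.

\begin{lemma}\label{l-few}
Let $s\geq 1$. Every $(sP_1+P_5)$-free $\cC$-block graph $F$ with at most $s$ components has a dominating set of size at most $7ds$.
\end{lemma}

\begin{proof}
We may assume that $F$ is non-empty. If $F$ is $P_5$-free, apply Lemma~\ref{l-nbh} with $0$, $F$ and $V(F)$ in place of $s$, $G$ and $A$. Otherwise, let $P$ be the vertex set of an induced $P_5$, and let $I$ be a maximal independent set of $F-N_F[P]$. Then $|I|<s$, and $P\cup I$ dominates $F$.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{t-p5}]
Let $G=(V,E)$ be $(sP_1+P_5)$-free, and put $k=7d(2s+1)$.

\begin{enumerate}
\item Apply Lemma~\ref{l-alg} to $G$, and call the result $Y$.
\item For each $K\subseteq V$ with $|K|\leq k$, apply Lemma~\ref{l-alg} to the subgraph induced by
\[
R_K=\{v\in V : N[v]\subseteq N[K]\},
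\]
and call the result $Y_K$. Note that $N[Y_K]\subseteq N[K]$.
\item Let $\cX$ consist of the components of $G[Y]$ and of all the graphs $G[Y_K]$. Find a maximum-weight packing in $\cX$ by Lemma~\ref{l-pack}, and return its union.
\end{enumerate}

This takes polynomial time. Each component of the output is a component of a solution, so the output is a solution. Let $X$ be an optimal solution. It remains to find a packing in $\cX$ of weight at least $\wei(X)$.

If $G[X]$ has at most $s$ components, then it has an anchor of size at most $k$ by Lemma~\ref{l-few}. So $\wei(Y)\geq\wei(X)$, and the components of $G[Y]$ form such a packing.

Otherwise, partition $X$ into sets $A_1,\dots,A_q$, each a union of between $s+1$ and $2s+1$ components of $G[X]$. Lemma~\ref{l-nbh} gives sets $K_i\subseteq A_i$ with $|K_i|\leq k$ and $N[K_i]=N[A_i]$. Then $A_i\subseteq R_{K_i}$, and $K_i$ is an anchor of $G[A_i]$, because it dominates this graph. Writing $Y_i=Y_{K_i}$, we obtain
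\[
\wei(Y_i)\geq\wei(A_i)\qquad\text{and}\qquad N[Y_i]\subseteq N[A_i].
\]
Let $i\neq j$. The set $A_j$ is disjoint from $N[A_i]$, hence from $N[Y_i]$. By the symmetry of touching, $Y_i$ is disjoint from $N[A_j]$, hence from $N[Y_j]$. So $Y_1,\dots,Y_q$ pairwise do not touch, and their components form a packing in $\cX$ of weight at least $\sum_i\wei(A_i)=\wei(X)$.
\end{proof}

\section{Conclusions}\label{s-con}

We reduced Theorems~\ref{t-p3} and~\ref{t-p5} to \MWIS{} using only small anchors and, for the second theorem, a grouping of components.

The bound $m\geq s+1$ in Lemma~\ref{l-nbh}, which is the reason for the grouping, cannot be dropped. Let $A$ be a star with $t$ leaves, and match the leaves to a clique on $t$ new vertices. The non-neighbourhood of every vertex induces a split graph, so this graph is $(P_1+P_5)$-free. Yet a set $K\subseteq A$ with $N[K]=N[A]$ must contain all $t$ leaves.

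Of the two borderline cases singled out in~\cite{PPR} for \FVS{} and \ECT, the case $H=P_6$ was settled in~\cite{CMPPR}, and our arguments do not address $H=P_2+P_4$. It would be interesting to know whether, for every linear forest $H$, \CBG{} on $H$-free graphs reduces in polynomial time to \MWIS{} on $H$-free graphs.

\end{document}
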